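# Quantum Bounce and Minimal Volume of the Bianchi I Cosmology for a General Deformed Heisenberg Algebra

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quantum Bianchi I model with a massless scalar clock when the volume obeys an arbitrary deformed algebra $[v,P]=if(P)$. This class contains Polymer Quantum Mechanics and both the quadratic and the square-root Generalized Uncertainty Principle (GUP).

We determine, up to universal constants and for every $f$, the smallest volume accessible to states whose conserved momentum $|vP|$ is at least $K$. The result holds at all times and for all self-adjoint extensions of the Wheeler-DeWitt operator. The minimal volume is linear in $K$ in the polymer case. It is of order $\sqrt{BK}$ for $f=1+BP^2$, a model previously reported to remain singular, and it vanishes for the square-root GUP. We also prove that every state bounces if and only if $\int dP/(Pf)$ converges at the upper end of the momentum range.

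For macroscopic states we compute exactly the largest probability of exceeding a given energy density, which is a prolate spheroidal eigenvalue. In both GUP models every such wavepacket loses its localization in volume at the bounce.

## 1. Introduction

Polymer Quantum Mechanics (PQM) [2] and the Generalized Uncertainty Principle (GUP) [3] are the usual phenomenological counterparts of Loop Quantum Gravity and String Theory. Both can be written as deformations of the Heisenberg algebra. When they act on the Universe volume, suitable choices reproduce the Friedmann equations of Loop Quantum Cosmology (LQC) and of Brane Cosmology [4].

Barca, Giovannetti and Montani [1] compared the two schemes in the Bianchi I model. At the quantum level they followed Gaussian wavepackets numerically for two algebras. They concluded that PQM gives a bounce, while the GUP model remains singular and must approach the Planckian era in a non-peaked state. Earlier numerical work on the isotropic GUP model, with another factor ordering, had found packets that become stationary near the Planck volume without bouncing [5]. Later studies obtained emergent, bouncing and non-chaotic cosmologies from deformed algebras, mainly at the semiclassical level [6–9].

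On the kinematical side, a minimal length exists exactly when $\int dP/f$ converges [10], which fails for the square-root GUP [11]. Dynamical results valid for all states are available for two isotropic models: the undeformed theory is singular with probability one, whereas solvable LQC bounces with probability one and has bounded density [12,13]. It is also known that unitarity forces a reflection when the classical singularity is reached in finite clock time [14,15]. In an undeformed radiation model, the curvature of Gaussian states at such a bounce is set by the uncertainty of the clock [16]. We use this mechanism, which is not ours.

Our aim is to replace the comparison of particular packets with theorems covering all deformations and all states. The main one, Theorem 1, identifies the minimal volume as the function $\mathcal V(K)$ of Eq. (3). For the standard algebras it reads

$$
\frac1{\mathcal V(K)}=\int_0^{P_*}\frac{dP}{\max\{K,f(P)\}},
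$$

where $P_*\le\infty$ is the end of the momentum range. For the quadratic GUP it grows like $\sqrt{K}$, so a macroscopic Universe stays far above the minimal-length scale. Theorem 2 classifies the fate of the singularity, and Theorem 3 describes the bounce exactly in the macroscopic limit. Together they reverse the quantum GUP conclusion of [1] and prove a quantitative form of its statement on non-peaked states. To our knowledge the minimal-volume law, the classification for general $f$ and the density law are new.

Section 2 introduces the algebras and Sec. 3 gives their semiclassical dynamics. Section 4 contains the quantum theory and the proofs, and Sec. 5 discusses the results. We use the natural units of [1].

## 2. Deformed Representations of Quantum Mechanics

### 2.1 The General Algebra

Let $f$ be even, continuous and positive on $(-P_*,P_*)$, with $0<P_*\le\infty$. No monotonicity is assumed. Define

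$$
p(P)=\int_0^P\frac{dP'}{f(P')},\qquad \ell=p(P_*)\in(0,\infty],
$$

and let $g$ be the inverse function, which is odd, strictly increasing and $C^1$. The algebra $[v,P]=if(P)$ is represented on $L^2((-\ell,\ell),dp)$ by

$$
\hat v=i\partial_p,\qquad \hat P=g(p). \tag{1}
$$

The physical volume is $|v|$. We allow it to be represented by any self-adjoint operator $\hat V\ge0$ such that

$$
H^1_0\subset D(\hat V)\subset H^1,\qquad \|\hat V\psi\|=\|\psi'\|.
$$

This includes the modulus of every self-adjoint extension of $\hat v$, and the square roots of the Dirichlet and Neumann Laplacians. For $\ell=\infty$ the only choice is $|i\partial_p|$.

### 2.2 Characteristic Scales

Two integrals will control the dynamics:

$$
\varepsilon(P)=\int_P^{P_*}\frac{dP'}{f(P')},\qquad
\tau(P)=\int_P^{P_*}\frac{dP'}{P'f(P')},\qquad 0<P<P_*. \tag{2}
$$

Their convergence does not depend on $P$, and $P\tau(P)\le\varepsilon(P)\le P_*\tau(P)$. If $P_*<\infty$ we also set $\varepsilon(P_*)=0$. For $K>0$ we define

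$$
\frac1{\mathcal V(K)}=\inf_P\left[\frac PK+\varepsilon(P)\right], \tag{3}
$$

where $P$ runs over the finite values in $(0,P_*]$, and $1/\infty=0$.

The bracket is the integral of $1/K$ up to $P$ plus the integral of $1/f$ beyond $P$. Hence (3) reduces to the formula in Sec. 1 if $f$ is nondecreasing in $|P|$, or if $f\le K$. For $K\ge1$ the algebras of [1] give the following values.

| Algebra | $f$ | $P_*$ | $\ell$ | $\tau(P)$ | $\mathcal V(K)$ |
|---|---|---|---|---|---|
| Undeformed | $1$ | $\infty$ | $\infty$ | $\infty$ | $0$ |
| Brane GUP | $\sqrt{1+2BP^2}$ | $\infty$ | $\infty$ | $\operatorname{arcsinh}\frac1{\sqrt{2B}P}$ | $0$ |
| Quadratic GUP | $1+BP^2$ | $\infty$ | $\frac\pi{2\sqrt B}$ | $\frac12\ln\left(1+\frac1{BP^2}\right)$ | $\sim\frac12\sqrt{BK}$ |
| PQM | $\sqrt{1-\mu^2P^2}$ | $\frac1\mu$ | $\frac\pi{2\mu}$ | $\operatorname{arccosh}\frac1{\mu P}$ | $\mu K$ |
| Truncated PQM | $1-\frac12\mu^2P^2$ | $\frac{\sqrt2}\mu$ | $\infty$ | $\infty$ | $\mu K/\sqrt2$ |

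For the quadratic GUP, $\varepsilon(P)\le1/(BP)$ gives $\mathcal V(K)\ge\frac12\sqrt{BK}$ for all $K$, and the ratio of the two sides tends to one as $K\to\infty$. More generally, $f\sim P^a$ with $a>1$ gives $\mathcal V\asymp K^{1-1/a}$.

Three properties follow directly from (3):

- $\mathcal V>0$ if and only if $P_*<\infty$ or $\ell<\infty$, and then $\mathcal V(K)\to\infty$ as $K\to\infty$.
- If $P_*<\infty$, then $\mathcal V(K)\ge K/P_*$.
- If $P_*=\infty$, then $\mathcal V(K)/K\to0$.

## 3. Bianchi I Semiclassical Dynamics

With the normalization of [1], the Hamiltonian constraint is

$$
9v^2P^2=P_+^2+P_-^2+P_\phi^2. \tag{4}
$$

Set $K=|vP|$, $\mathbf m=(P_+,P_-)/3$, $m=|\mathbf m|$ and $t=3\phi$. The evolution in $t$ is generated by $\omega=\sqrt{K^2-m^2}$, and $K$ and $\mathbf m$ are conserved. The total density of scalar field and anisotropies is $\rho=(108/\xi^2)K^2/v^2$, where $\xi$ is the normalization constant of [1].

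The bracket $\{v,P\}=f(P)$ gives $dP/dt=\mp\gamma Pf(P)$ with $\gamma=K/\omega$. We therefore introduce a coordinate $y$, a function of $|P|$, by

$$
dy=-\frac{d|P|}{|P|f(P)}=-\frac{d|p|}{|g(p)|}. \tag{5}
$$

If $\tau<\infty$ we take $y=\tau(|P|)$, whose range is $J=(0,\infty)$. Otherwise the range is $J=\mathbb R$. Write $|P|=G(y)$, so that $G$ decreases strictly from $P_*$ to $0$. The motion is

$$
\frac{dy}{dt}=\pm\gamma,\qquad |v|=\frac K{G(y)}. \tag{6}
$$

For the quadratic GUP, the brane GUP and PQM, respectively,

$$
\frac1{G(y)}=\sqrt{B(e^{2y}-1)},\qquad \sqrt{2B}\,\sinh y,\qquad \mu\cosh y, \tag{7}
$$

which are the trajectories found in [1].

A contracting solution tends to the volume $K/P_*$, so it is singular exactly when $P_*=\infty$. It reaches this limit in finite clock time exactly when $\tau<\infty$. In both GUP models the scalar field is therefore a slow clock in the sense of [14].

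## 4. Bianchi I Quantum Dynamics

### 4.1 Physical Hilbert Space

With the ordering of [1], the constraint becomes

$$
-\partial_t^2\chi=(\Theta-m^2)\chi,\qquad \Theta=-(g\partial_p)^2=-\partial_y^2. \tag{8}
$$

The two signs of $p$ give two components. The map

$$
\chi_\pm(y)=G(y)^{1/2}\,\psi(\pm p(y)),\qquad p(y)>0, \tag{9}
$$

is unitary from $L^2(dp)$ onto $L^2(J;\mathbb C^2)$, and we identify $\psi$ with $\chi$. On $\psi$, the operator $\Theta$ is formally the square of the symmetrized product of $\hat P$ and $\hat v$. We write $\hat\chi$ for the unitary Fourier transform of $\chi$, extended by zero outside $J$.

The GUP variable of [1] is $x=-y/3-\frac16\ln B$. It covers only a half-line, as is also visible in [5]. The plane-wave packets of [1] leave this half-line during the evolution, so their norm on it is not conserved. A unitary theory requires a boundary condition at $y=0$.

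We let $\Theta$ be **any** self-adjoint extension of $-\partial_y^2$ on $C_c^\infty(J;\mathbb C^2)$. If $J=\mathbb R$, the extension is unique and the Fourier transform diagonalizes it. If $J=(0,\infty)$, the extensions form a $U(2)$ family [18]. After a constant unitary rotation of $\mathbb C^2$, each consists of two Robin conditions

$$
\chi_j'(0)=\kappa_j\chi_j(0),\qquad \kappa_j\in\mathbb R\cup\{\infty\}.
$$

There are at most two negative eigenvalues. The rest of the spectrum is absolutely continuous and is diagonalized, with eigenvalue $k^2$, by

$$
(\mathcal F\chi)_j(k)=\sqrt{\frac2\pi}\int_0^\infty\cos\big(ky+\delta_j(k)\big)\chi_j(y)\,dy
=e^{-i\delta_j}\hat\chi_j(k)+e^{i\delta_j}\hat\chi_j(-k). \tag{10}
$$

Here $k>0$ and $\delta_j(k)=-\arctan(\kappa_j/k)$, which has a limit as $k\to\infty$.

Let $\hat K=\sqrt\Theta$ on the continuous subspace, and let $\Pi(S)$ be its spectral projection for $S\subset(0,\infty)$. In both cases, and for every extension,

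$$
\|\Pi(S)\psi\|^2\le2\int_{|k|\in S}|\hat\chi(k)|^2\,dk. \tag{11}
$$

A physical state is a normalized $\Psi\in L^2(dp)\otimes L^2(d^2\mathbf m)$ with $\Psi(\mathbf m)\in\operatorname{Ran}\Pi((m,\infty))$. It evolves as

$$
\Psi_t=e^{-it\sqrt{\hat K^2-m^2}}\,\Psi.
$$

This is the positive-frequency sector of (8), with the Klein-Gordon product brought to $L^2$ form by the usual factor $(2\omega)^{1/2}$. The distribution of $\hat K$ does not depend on $t$. With $E(V)=\mathbf 1_{[0,V]}(\hat V)$, the distribution of the volume is

$$
\Pr\nolimits_t(\hat V\le V)=\|E(V)\Psi_t\|^2.
$$

We use probabilities because moments of the volume can be infinite on physical states, as is known in LQC [19].

The usual polymer representation, with $P=\sin(\mu p)/\mu$ and $p$ on a circle, is included. The reflection $p\mapsto\pi/\mu-p$ commutes with $\hat v^2$ and $\Theta$. Its even and odd sectors are the models above with $f=\sqrt{1-\mu^2P^2}$ and, respectively, Neumann and Dirichlet conditions for both operators.

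### 4.2 Small Volumes at Bounded Momentum

Classically, $|P|\le P_1$ and $|v|\le V$ imply $K\le P_1V$. The following estimate is the quantum version of this fact. Write $\Pi_K=\Pi([K,\infty))$, let $Q_P$ be multiplication by the indicator of $\{|g|\le P\}$, and put

$$
M=2V+\frac1{2\ell}.
$$

**Lemma.** *For $K>0$, $V\ge0$ and finite $P\in(0,P_*]$,*

$$
\|(1-Q_P)E(V)\|^2\le2M\varepsilon(P), \tag{12}
$$

$$
\|\Pi_KQ_PE(V)\|\le\sqrt2\,\frac{PV}K+4\sqrt{\frac{MP}{\pi K}}. \tag{13}
$$

*Proof.* Let $\psi\in\operatorname{Ran}E(V)$ be normalized, so that $\|\psi'\|\le V$. For any two points,

$$
|\psi(p)|^2\le|\psi(p')|^2+2\|\psi\|\|\psi'\|.
$$

Taking the infimum over $p'$ gives $\|\psi\|_\infty^2\le M$. The set $\{|g|>P\}$ has measure $2\varepsilon(P)$, which proves (12).

The image of $Q_P\psi$ under (9) is $\chi_\pm=w(y)\psi(\pm p(y))$, where $w=G^{1/2}$ on $\{y\in J:G\le P\}$ and $w=0$ elsewhere. Since $G$ is monotone, $w$ has total variation at most $2\sqrt P$. The distributional derivative of $\chi_\pm$ on $\mathbb R$ is therefore $u_\pm+\nu_\pm$, where

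$$
u_\pm=\mp wG\,\psi'(\pm p(y)),\qquad \nu_\pm=\psi(\pm p(y))\,dw.
$$

By (5),

$$
\|u\|^2=\int_{|g|\le P}g^2|\psi'|^2\,dp\le P^2V^2.
$$

Each measure $\nu_\pm$ has total variation at most $2\sqrt{MP}$, so $|\hat\nu(k)|^2\le4MP/\pi$ after summing over the two components. From $ik\hat\chi=\hat u+\hat\nu$ we obtain

$$
\left(\int_{|k|\ge K}|\hat\chi|^2dk\right)^{1/2}\le\frac{PV}K+\sqrt{\frac{8MP}{\pi K}}.
$$

Together with (11), this gives (13). ∎

### 4.3 The Minimal Volume

**Theorem 1.** *The following statements hold for every $f$, every $\hat V$, every extension $\Theta$ and every $K>0$.*

*(a) If $\mathcal V(K)>0$, then for all physical states, all $t$ and all $V\ge0$,*

$$
\Pr\nolimits_t(\hat V\le V)^{1/2}\le\Pr(\hat K<K)^{1/2}+3\left(\frac{2V+1/(2\ell)}{\mathcal V(K)}\right)^{1/2}. \tag{14}
$$

*(b) For every $W>\mathcal V(K)$ there is a physical state with $\hat K\ge K$ and $\Pr_0(\hat V\le500\,W)>1/2$.*

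*Consequently, let $V_{\min}(K)$ be the infimum of the median volume over all times and all physical states with $\hat K\ge K$. Then*

$$
\frac{\mathcal V(K)}{36}-\frac1{4\ell}\le V_{\min}(K)\le500\,\mathcal V(K). \tag{15}
$$

*Proof.* (a) Put $z=M[P/K+\varepsilon(P)]$. We add the bounds (12) and (13), then use the Cauchy–Schwarz inequality and $V\le M/2$:

$$
\|\Pi_KE(V)\|\le\sqrt{2+16/\pi}\,\sqrt z+\frac z{\sqrt2}.
$$

For $z\le1/9$ the right-hand side is at most $3\sqrt z$. For $z>1/9$ the bound $3\sqrt z$ is trivial. Minimizing over $P$ gives

$$
\|E(V)\Pi_K\|^2\le\frac{9M}{\mathcal V(K)}.
$$

Now split $\Psi_t=\Pi_K\Psi_t+(1-\Pi_K)\Psi_t$. The norm of the second term is conserved, and (14) follows.

(b) Take $P=K/(2W)$. If $P_*<\infty$, then $W>\mathcal V(K)\ge K/P_*$, so in every case $P<P_*$. By (3), $P/K+\varepsilon(P)>1/W$, and hence $\varepsilon(P)>1/(2W)$.

We can therefore choose a compact interval $I\subset\{p>0:g(p)>P\}$ of length $\pi/(64W)$. In the span of the first three Dirichlet modes of $I$, choose a unit vector $\psi_0$ orthogonal to the bound states of $\Theta$, of which there are at most two. Then $\|\hat V\psi_0\|\le3\pi/|I|=192\,W$.

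In the variable $y$, the support of $\psi_0$ has length at most $|I|/P=\pi/(32K)$. By Cauchy–Schwarz, $|\hat\chi_0|^2\le1/(64K)$. Equation (11) then gives $\|(1-\Pi_K)\psi_0\|^2\le1/16$.

The unit vector $\psi=\Pi_K\psi_0/\|\Pi_K\psi_0\|$ thus satisfies

$$
\|(1-E(500W))\psi\|^2\le\frac{16}{15}\left(\frac{192}{500}+\frac14\right)^2<\frac12.
$$

Multiplying $\psi$ by a normalized anisotropy wavefunction supported in $m<K$ gives the required physical state.

The lower bound in (15) follows by setting the probability in (14) at least equal to $1/2$. The upper bound follows from (b). ∎

For the quadratic GUP, every state with $\hat K\ge K$ obeys at all times

$$
\Pr\nolimits_t(\hat V\le V)\le\frac{36}{\sqrt{BK}}\left(V+\frac{\sqrt B}{2\pi}\right), \tag{16}
$$

and the scale $\sqrt{BK}$ is attained. Gaussian packets are covered by (14), through the term $\Pr(\hat K<K)$.

The proof of (a) uses $\Theta$ only through (11). The bound (16) therefore also holds for a normalized free packet on the whole $y$ line with $|k|\ge K$, restricted to $J$. Even without a boundary condition, probability never accumulates at volumes much smaller than $\sqrt{BK}$. It simply leaves the configuration space.

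Finally, (15) shows that $V_{\min}(K)\gtrsim K$ at large $K$ if and only if $P_*<\infty$. A universal critical density thus requires a bounded momentum, and a minimal length alone is not enough.

### 4.4 Fate of the Singularity

When $J=\mathbb R$ we write $\Psi=\Psi^{\rm e}+\Psi^{\rm c}$, where the expanding part has Fourier support in $k>0$ and the contracting part in $k<0$.

**Theorem 2.** *Let $\Psi$ be any physical state and let $V>0$.*

*(a) If $\tau<\infty$, then $\Pr_t(\hat V\le V)\to0$ both as $t\to+\infty$ and as $t\to-\infty$. If moreover $\ker\hat V=0$, which is automatic for $\ell=\infty$, then $\sup_t\Pr_t(\hat V\le V)\to0$ as $V\to0$.*

*(b) If $\tau=\infty$, then*

$$
\lim_{t\to+\infty}\Pr\nolimits_t(\hat V\le V)=\big\|\Pi\big((0,P_*V)\big)\Psi^{\rm c}\big\|^2. \tag{17}
$$

*The same formula holds as $t\to-\infty$, with $\Psi^{\rm e}$ in place of $\Psi^{\rm c}$.*

Thus every state bounces if and only if $\tau<\infty$. If $\tau=\infty$ and $P_*=\infty$, the contracting part ends at zero volume with certainty. If $\tau=\infty$ and $P_*<\infty$, its volume becomes distributed as $\hat K/P_*$, which is the quantum counterpart of the emergent Universe of [1,6].

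*Proof.* By dominated convergence, the limits in $t$ can be computed at fixed $\mathbf m$.

(a) Let $\Pi=\Pi([K_1,K_2])$ with $0<K_1<K_2<\infty$, and write

$$
E(V)\Pi=E(V)Q_P\Pi+E(V)(1-Q_P)\Pi.
$$

By (13), the first term tends to zero in norm as $P\to0$. The second is Hilbert–Schmidt, because $1-Q_P$ restricts $y$ to the bounded interval $(0,\tau(P))$ and the kernel (10) is bounded. Hence $E(V)\Pi$ is compact.

The evolved state tends weakly to zero by the Riemann–Lebesgue lemma. This proves the first claim on $\operatorname{Ran}\Pi$, and then for all states by density.

If $\ker\hat V=0$, then $E(V)\to0$ strongly as $V\to0$. By compactness, $\|E(V)\Pi\|=\|E(V)E(1)\Pi\|\to0$. Since $\|(1-\Pi)\Psi_t\|$ is constant and can be made arbitrarily small, the second claim follows.

(b) Here $\ell=\infty$, because $\varepsilon(P)\ge P\tau(P)$, and so $\hat V=|i\partial_p|$. By density we may assume $\hat\chi\in C_c^\infty(\{|k|>m\})$. The norms $\|\chi_t\|_\infty$ and $\|\chi_t'\|$ are then bounded uniformly in $t$.

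The group velocity has the sign of $k$. By non-stationary phase, as $t\to+\infty$ the expanding part escapes to $y=+\infty$ and the contracting part to $y=-\infty$. For the expanding part this means $(1-Q_P)\psi_t^{\rm e}\to0$ for every $P$. Taking $P$ small in (13) gives $E(V)\psi^{\rm e}_t\to0$.

Now let $\psi,\chi$ denote the $p>0$ component of the contracting part at time $t$. Fix $s>0$ and $P<P_*$. Where $g(p)\ge P$, Eq. (5) gives $y(p+s)=y(p)-\sigma$ with $s/P_*\le\sigma\le s/P$. On this region,

$$
\begin{aligned}
\psi(p+s)-g(p)^{-1/2}\chi\!\left(y-\tfrac s{P_*}\right)
={}&\big[g(p+s)^{-1/2}-g(p)^{-1/2}\big]\chi(y-\sigma)\\
&+g(p)^{-1/2}\big[\chi(y-\sigma)-\chi(y-\tfrac s{P_*})\big].
\end{aligned}
$$

By the monotonicity of $g$, the first term has $L^2$ norm at most $\sqrt s\,(P^{-1/2}-P_*^{-1/2})\|\chi\|_\infty$. By Minkowski's inequality, the second has norm at most $s(P^{-1}-P_*^{-1})\|\chi'\|$.

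Both bounds vanish as $P\to P_*$, uniformly in $t$. For each $P$, the weight of $\psi$ outside the region vanishes as $t\to+\infty$. Therefore

$$
\langle\psi,\psi(\cdot+s)\rangle\longrightarrow\langle\chi,\chi(\cdot-s/P_*)\rangle,
$$

and the right-hand side does not depend on $t$.

The $p<0$ component is treated by reflection. The cross terms vanish in the limit because the two components escape to opposite ends of the $p$ axis. The characteristic function of $-i\partial_p$ thus converges to that of $\mp k/P_*$, where the sign labels the component. By Lévy's continuity theorem, $\hat V$ converges in distribution to $\hat K/P_*$. The distribution of $\hat K$ has no atoms, so (17) follows, including the case $1/P_*=0$. The limit $t\to-\infty$ is symmetric. ∎

The brane GUP is an intermediate case. Each state bounces and keeps away from zero volume by Theorem 2, but by Theorem 1 no lower bound is common to all states.

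### 4.5 Wavepackets Across the Bounce

From now on $\tau<\infty$. Take normalized, compactly supported functions $A\in L^2(\mathbb R;\mathbb C^2)$ and $b\in L^2(\mathbb R^2)$, and a vector $\mathbf n$ with $|\mathbf n|<1$. For large $K$,

$$
(\mathcal F\Psi_K)(k,\mathbf m)=A(k-K)\,b(\mathbf m-K\mathbf n) \tag{18}
$$

is a physical state, which we call a macroscopic packet. Let $\gamma=(1-|\mathbf n|^2)^{-1/2}$ and

$$
a(y)=\frac1{\sqrt{2\pi}}\int A(q)e^{iqy}\,dq,
$$

and let $Y$ be a real random variable with density $|a|^2$.

We denote by $\lambda_0(c)$ the largest eigenvalue of the kernel $\sin[c(x-x')]/[\pi(x-x')]$ on $L^2(-1,1)$. It is the largest fraction of the squared norm that a function with frequency band of width $\Delta$ can have in an interval of length $2T$, where $c=\Delta T/2$ [17]. It satisfies $\lambda_0(c)<1$, and $\lambda_0(c)\sim2c/\pi$ as $c\to0$.

**Theorem 3.** *Let $\tau<\infty$ and $0<P<P_*$. For every $\hat V$ and every extension $\Theta$, the following hold.*

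*(a) For the packets (18), at any fixed $t$,*

$$
\lim_{K\to\infty}\Pr\nolimits_t(\hat V\le K/P)=\Pr\big(|Y+\gamma t|<\tau(P)\big). \tag{19}
$$

*That is, $\hat V/K$ converges in distribution to $1/G(|Y+\gamma t|)$.*

*(b) Fix $\Delta>0$. Taking the supremum over all times and all physical states with $\hat K\in[K,K+\Delta]$,*

$$
\lim_{K\to\infty}\ \sup\Pr\nolimits_t(\hat V\le K/P)=\lambda_0\!\left(\frac{\Delta\,\tau(P)}2\right). \tag{20}
$$

*(c) For the quadratic and the brane GUP, every family (18) has a time $t_0$ and a number $v_1>0$ such that*

$$
\lim_{K\to\infty}\Pr\nolimits_{t_0}(\hat V\le Kv_1)=\frac15,\qquad
\lim_{K\to\infty}\Pr\nolimits_{t_0}(\hat V\ge2Kv_1)\ge\frac15. \tag{21}
$$

*Proof.* We first find the large-$K$ limit of the volume operator. Let $w$ be a $C^2$ function with compact support in $(-\ell,\ell)\setminus\{0\}$. The function $y(p)$ is $C^2$ there, with $y'^2=g^{-2}$, and $\hat V^2$ acts as $-\partial_p^2$ on such functions. Hence

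$$
K^{-2}e^{\mp iKy}\,\hat V^2\,e^{\pm iKy}w=g^{-2}w+O(K^{-1})
$$

in norm. These functions form a core for multiplication by $g^{-2}$, so the conjugated operators converge to $g^{-2}$ in the strong resolvent sense.

Under such convergence, spectral projections of intervals converge strongly when the endpoints are not eigenvalues of the limit [20]. Since $g^{-2}$ has no eigenvalues,

$$
e^{\mp iKy}E(K/P)e^{\pm iKy}\to\mathbf 1_{\{y<\tau(P)\}}\quad\text{strongly}.
$$

The Riemann–Lebesgue lemma removes the cross term between the two phases. For all $\alpha_\pm\in L^2(J;\mathbb C^2)$ we thus have

$$
\big\|E(K/P)(e^{iKy}\alpha_++e^{-iKy}\alpha_-)\big\|^2\longrightarrow\int_0^{\tau(P)}\big(|\alpha_+|^2+|\alpha_-|^2\big)dy. \tag{22}
$$

The norm on the left is Lipschitz in $\alpha_\pm$, uniformly in $K$. The convergence is therefore uniform on relatively compact sets of $\alpha_\pm$.

By (10), the vector with spectral amplitude $A(k-K)$ is

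$$
\chi_j(y)=e^{iKy}e^{i\delta_j(\infty)}a_j(y)+e^{-iKy}e^{-i\delta_j(\infty)}a_j(-y)+o(1). \tag{23}
$$

The error is uniform over normalized $A$ supported in a fixed bounded set, because $\delta_j(k)\to\delta_j(\infty)$.

(a) On the support of the packet,

$$
\omega(K+q,K\mathbf n+\mathbf r)=K/\gamma+\gamma(q-\mathbf n\cdot\mathbf r)+O(K^{-1}).
$$

Up to a phase in the anisotropy factor and a norm error $O(|t|/K)$, the evolution replaces $a(y)$ with $a(y-\gamma t)$. Inserting (23) in (22) gives (19).

(b) The supremum equals $\|E(K/P)\Pi([K,K+\Delta])\|^2$, since the anisotropy wavefunction can be supported in $m<K$. Fix $P'<P$ and insert $1=Q_{P'}+(1-Q_{P'})$ between the two projections. By (13), the first piece has norm at most

$$
\sqrt2\,\frac{P'}P+4\sqrt{\frac{2P'}{\pi P}}+o(1).
$$

In the second piece, the functions $a(\pm y)$ in (23) are restricted to $0<y<\tau(P')$. As $A$ ranges over the unit ball of $L^2((0,\Delta);\mathbb C^2)$, these restrictions form a relatively compact set, because the map from $A$ is Hilbert–Schmidt. Equation (22) then holds uniformly in $A$, and the squared norm of the second piece tends to

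$$
\sup_{\|A\|=1}\int_{|y|<\tau(P)}|a|^2\,dy=\lambda_0\!\left(\frac{\Delta\,\tau(P)}2\right).
$$

Letting $P'\to0$ proves (20).

(c) Since $Y$ has a density, the function $C(r)=\max_{y_0}\Pr(|Y-y_0|\le r)$ is continuous and increases from $0$ to $1$. Choose $r$ with $C(r)=1/5$, and a point $y_0$ attaining the maximum. Four intervals of length $2r$ cover $[y_0-4r,y_0+4r]$, so $\Pr(|Y-y_0|>4r)\ge1/5$.

For both GUP profiles in (7), convexity of $e^{2y}-1$ and of $\sinh y$ gives $1/G(4r)\ge2/G(r)$. Part (a), with $t_0=-y_0/\gamma$ and $v_1=1/G(r)$, now gives (21). ∎

In the macroscopic limit, $\hat V\le K/P$ means that the density is at least $\rho=108P^2/\xi^2$. Introduce the scales $\rho_B=54/(B\xi^2)$ and $\rho_\mu=108/(\mu^2\xi^2)$ of [1]. The largest probability of reaching the density $\rho$ is then

$$
\begin{aligned}
\text{quadratic GUP:}\quad&\lambda_0\Big(\tfrac\Delta4\ln\big(1+2\rho_B/\rho\big)\Big)\sim\frac{\Delta}{\pi}\,\frac{\rho_B}{\rho},\\
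\text{brane GUP:}\quad&\lambda_0\Big(\tfrac\Delta2\operatorname{arcsinh}\sqrt{\rho_B/\rho}\Big)\sim\frac\Delta\pi\sqrt{\frac{\rho_B}\rho},\\
\text{PQM:}\quad&\lambda_0\Big(\tfrac\Delta2\operatorname{arccosh}\sqrt{\rho_\mu/\rho}\Big)\quad\text{for }\rho<\rho_\mu.
\end{aligned}
$$

The asymptotic forms hold as $\rho\to\infty$. In PQM the probability vanishes for $\rho\ge\rho_\mu$. For large $\Delta$, the highest typical densities in the two GUP models are of order $\Delta\rho_B$ and $\Delta^2\rho_B$. They depend on the width of the state and not on $K$.

Part (c) has no polymer analogue. In PQM,

$$
|\ln\cosh(Y+\gamma t)-\ln\cosh\gamma t|\le|Y|,
$$

and $A$ can be chosen so that $Y$ is arbitrarily concentrated at zero. The limiting volume distribution is then as sharply peaked as desired at all times.

## 5. Concluding Remarks

Three different properties of a deformed algebra govern the quantum Bianchi I model:

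- Convergence of $\int dP/(Pf)$ makes every state bounce.
- A minimal length, or a bounded momentum, gives a state-independent minimal volume of order $\mathcal V(K)$.
- Only a bounded momentum makes this volume linear in $K$ and so yields a critical density.

The quadratic GUP has the first two properties, and the brane GUP has only the first. The quantum difference between PQM and the GUP is therefore in the kind of bounce they produce. The polymer bounce can be quasi-classical and occurs at a universal density. The GUP bounce occurs at a state-dependent density, and macroscopic packets undergo volume fluctuations of relative order one.

This last fact confirms the expectation of [1] that the Planckian era of the GUP model is fully quantum, but its cause is different. It appears in a limit in which the packets do not spread, and it also occurs for the brane algebra, which has no minimal length. It arises because a packet of finite width in $y$ is reflected at a point where the classical volume vanishes.

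The results refer to the scalar clock, the ordering (8) and the $L^2$ representation of the volume described in Secs. 2.1 and 4.1. Theorems 2 and 3 also require unitarity in that clock, and other clocks can give different answers [15]. The constants in (15) are not optimal, whereas (20) is exact. Conservation of $K$ is essential to the proofs, so the extension to Bianchi models with spatial curvature remains open.

## References

1. G. Barca, E. Giovannetti and G. Montani, *Comparison of the semiclassical and quantum dynamics of the Bianchi I cosmology in the polymer and GUP extended paradigms*, arXiv:2112.08905.
2. A. Corichi, T. Vukašinac and J. A. Zapata, Phys. Rev. D **76** (2007) 044016.
3. A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D **52** (1995) 1108.
4. M. V. Battisti, *Cosmological bounce from a deformed Heisenberg algebra*, arXiv:0805.1178.
5. M. V. Battisti and G. Montani, arXiv:gr-qc/0703025 and arXiv:0709.4610.
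6. G. Barca, G. Montani and A. Melchiorri, *Emergent Universe model from modified Heisenberg algebra*, arXiv:2302.01173.
7. G. Barca and S. Gielen, *Bouncing Bianchi models with deformed commutation relations* (2025).
8. S. Rastgoo and W. Yupanqui, *Effective improved-GUP cosmology: emergent FLRW Universe without a bounce*, arXiv:2604.06449.
9. E. Giovannetti, *Mixmaster chaos in a quantum scenario: a deformed algebra approach*, arXiv:2604.12760.
10. T. Masłowski, A. Nowicki and V. M. Tkachuk, *Deformed Heisenberg algebra and minimal length*, arXiv:1201.5545.
11. S. Segreto and G. Montani, *Extended GUP formulation and the role of momentum cut-off*, arXiv:2208.03101.
12. A. Ashtekar, A. Corichi and P. Singh, *Robustness of key features of loop quantum cosmology*, arXiv:0710.3565.
13. D. A. Craig and P. Singh, arXiv:1006.3837 and arXiv:1306.6142.
14. M. J. Gotay and J. Demaret, Phys. Rev. D **28** (1983) 2402.
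15. S. Gielen and L. Menéndez-Pidal, *Singularity resolution depends on the clock*, arXiv:2005.05357.
16. S. Gielen and J. Magueijo, *Quantum resolution of the cosmological singularity without new physics*, arXiv:2204.01771.
17. D. Slepian and H. O. Pollak, Bell Syst. Tech. J. **40** (1961) 43.
18. V. Kostrykin and R. Schrader, J. Phys. A **32** (1999) 595.
19. W. Kamiński, M. Kolanowski and J. Lewandowski, *Dressed metric predictions revisited*, Class. Quantum Grav. **37** (2020) 095001.
20. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorem VIII.24.
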